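# Besov regularity of local times under α-local nondeterminism: a short proof and a sharp correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Boufoussi and Nachit [1] makes two assertions about the local time of an α-locally nondeterministic process: an endpoint modulus estimate, and Besov regularity at every level. We give a short proof of the second, with a better exponent and one hypothesis fewer. The first is false as stated, and we give a counterexample for every admissible dimension and index. Our proof yields it up to an arbitrarily small power of a logarithm, and this loss is optimal. We also prove it without loss for Gaussian processes and under a conditional form of the hypothesis.

## 1. Background and results

Throughout, $X=(X_t)_{t\in[0,1]}$ is a continuous $\mathbb R^d$-valued process, $0<\alpha<1/d$, and
$$\beta=1-d\alpha .$$
The exponents $p,q$ range over $[1,\infty)$, and $\|\cdot\|_q$ is the norm of $L^q(\Omega)$. Constants $c,C$ are deterministic and may change from line to line.

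Following [1, 2], $X$ is **α-LND** if for all $m\ge2$ and all integers $k_{j,l}\ge0$ there are $C,h_0>0$ such that
$$
\Big|\mathbb E\exp\Big(i\sum_{j=1}^m v_j\cdot(X_{t_j}-X_{t_{j-1}})\Big)\Big|
\le C\prod_{j=1}^m\prod_{l=1}^d\big(|v_{j,l}|\,\delta_j^\alpha\big)^{-k_{j,l}}. \tag{1}
$$
Here $v_j\in(\mathbb R\setminus\{0\})^d$, $t_0=0$, $t_1<\dots<t_m$, $t_m-t_1<h_0$, and $\delta_j=t_j-t_{j-1}$. The other hypothesis of [1] is
$$\mathbb E|X_t-X_s|^{p_0}\le C|t-s|^{\alpha p_0}\quad\text{for some }p_0>1/\alpha. \tag{H}$$

Let $L(x,J)$ be the occupation density of $X$ on the interval $J$. Put $L(x,t)=L(x,[0,t])$ and
$$
L^*(J)=\sup_xL(x,J),\qquad 
\omega_p(t)=\sup_{0<h\le t}\Big(\int_0^{1-h}L^*([r,r+h])^p\,dr\Big)^{1/p}.
$$
For $0<s<1$, the norm of $B^s_{p,\infty}$ is $\|f\|_{L^p(0,1)}+\sup_{0<h\le1}h^{-s}\|f(\cdot+h)-f\|_{L^p(0,1-h)}$.

### Previous results

Theorem 1.1 of [1] asserts that if $X$ is α-LND and satisfies (H), then almost surely, for every $p$,
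$$\sup_{0<t\le1}t^{-\beta}\omega_p(t)<\infty, \tag{U}$$
$$L(x,\cdot)\in B^\beta_{p,\infty}\quad\text{for all }x\in\mathbb R^d. \tag{B}$$
There (B) is deduced from (U). The argument for (U) uses pointwise moment estimates, the Garsia–Rodemich–Rumsey inequality, spatial nets and chaining. I know of no other proof and no earlier correction.

Joint continuity, and Hölder continuity in time of every order below $\beta$, come from the method of [2]. Sottinen, Sönmez and Viitasaari [3] obtain moduli for $L^*$ with explicit logarithmic factors. They assume quantitative growth of the constants in a version of (1), together with bounds on all moments of the increments.

### What is new

**Assertion (U) cannot be proved in the stated generality, because it is false.** Theorem 1 is the corrected statement, and Theorem 2 shows that the correction is optimal.

**Theorem 1.** *Let $X$ be α-LND; hypothesis (H) is not needed. Then $X$ has a jointly continuous local time, and:*

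1. *For all $p,q$ and $0<t\le1$, $\ \|\omega_p(t)\|_q\le C_{p,q}\,t^\beta$.*
2. *Almost surely, for all $p$ and all $\varepsilon>0$,*
$$\sup_{0<t\le1}\frac{\omega_p(t)}{t^\beta\log^\varepsilon(e/t)}<\infty .$$
3. *Almost surely, for all $p$ and all $0<s<\beta+d\alpha/p$,*
$$\sup_x\|L(x,\cdot)\|_{B^s_{p,\infty}}<\infty .$$
*In particular, (B) holds.*

**Theorem 2.** *Let $d\ge1$ and $0<\alpha<1/d$. Let $g:\mathbb N\to[1,\infty)$ be nondecreasing, with $\liminf_n\log g(n)/\log n=0$. There is a continuous α-LND process, starting at $0$ and satisfying (H) for every $p_0$, such that almost surely*
$$\limsup_{n\to\infty}\frac{2^{n\beta}\omega_p(2^{-n})}{g(n)}=\infty\quad\text{for every }p .$$
*For $g\equiv1$ this disproves (U).*

Thus, for nondecreasing $g\ge1$, the hypotheses of [1] imply $\omega_p(2^{-n})=O(2^{-n\beta}g(n))$ almost surely if and only if $g(n)\ge cn^\varepsilon$ for some $c,\varepsilon>0$.

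The positive results use only the following consequence of (1). For $\mathbf t=(t_1<\dots<t_m)$ and $v=(v_2,\dots,v_m)$, write
$$X[v,\mathbf t]=\sum_{j=2}^m v_j\cdot(X_{t_j}-X_{t_{j-1}}).$$
For every $m\ge2$ and $b>0$ there are $A,h_0>0$ such that
$$
\big|\mathbb E\,e^{iX[v,\mathbf t]}\big|\le A\prod_{j=2}^m(1+|v_j|\delta_j^\alpha)^{-b}\qquad\text{if }t_m-t_1<h_0. \tag{2}
$$
To see this, whenever $j\ge2$ and $|v_j|\delta_j^\alpha>1$, give the exponent $\lceil b\rceil$ in (1) to a largest coordinate of $v_j$. Give the exponent $0$ to all other coordinates, and let $v_1\to0$. Only finitely many patterns of exponents occur, and vanishing coordinates are covered by continuity.

**Theorem 3.** *Let $X$ be α-LND. Then (U) holds almost surely for all $p$ in each of the following cases.*

- *(a) $X$ is adapted to a filtration $(\mathcal F_t)$, and (2) holds with $\mathbb E[\,\cdot\mid\mathcal F_{t_1}]$ in place of $\mathbb E$, with deterministic $A,h_0$.*
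- *(b) $X$ is Gaussian and satisfies (H).*

So for Gaussian processes the theorem of [1] is true exactly as stated.

### The simplification

We integrate over the space variable *before* taking expectations. This removes the position of the path from Berman's moment formula and leaves only its increments. Sobolev embedding then controls the supremum over all of $\mathbb R^d$ at once, so there is no need to localise the range of the path or to chain.

Section 2 is the entire proof of Theorem 1, including the construction of the local time. The Fourier method and the passage to increments are due to Berman [4]. Function-space norms of occupation measures are used in a related way by Harang and Perkowski [5] and, with higher even exponents, by Romito and Tolomeo [6]. No result of [1]–[6] is used in the proofs.

## 2. Proof of Theorem 1

Fix $b\in(d,1/\alpha)$ and $\theta\in(0,1)$ with $b-2\theta>d$, and put $\eta=\theta/2$. Let $\|f\|_{C^\eta}$ be the supremum norm plus the $\eta$-Hölder seminorm on $\mathbb R^d$. Let $m>2d/\theta$ be even. Since $\theta-d/m>\eta$, the Sobolev embedding theorem [7, §2.8.1] gives
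$$\|f\|_{C^\eta}\le C\|(1-\Delta)^{\theta/2}f\|_{L^m(\mathbb R^d)}$$
for all Schwartz functions $f$.

Write $\langle y\rangle=(1+|y|^2)^{1/2}$. On $(\mathbb R^d)^{m-1}\times\{0<t_1<\dots<t_m<1\}$ define
$$
w(v,\mathbf t)=\prod_{j=2}^m(1+|v_j|\delta_j^\alpha)^{-b},\qquad d\nu=\prod_{j=2}^m\langle v_j\rangle^{2\theta}\,dv\,d\mathbf t .
$$
Since $1+|y|\delta^\alpha\ge\langle y\rangle\delta^\alpha$ for $\delta\le1$,
$$
\int w\,d\nu\le\Big(\int_0^1\delta^{-\alpha b}\,d\delta\int_{\mathbb R^d}\langle y\rangle^{2\theta-b}\,dy\Big)^{m-1}<\infty. \tag{3}
$$

**Lemma 4.** *Let $Y$ be a continuous process on $[0,1]$ with $|\mathbb E\,e^{iY[v,\mathbf t]}|\le A\,w(v,\mathbf t)$. Then its occupation measure almost surely has a density $\ell\in C^\eta$, and $\mathbb E\|\ell\|_{C^\eta}^m\le CA$, with $C$ independent of $Y$.*

*Proof.* Choose a Schwartz function $\varphi$ whose Fourier transform is real, even, supported in the unit ball, and equal to $1$ at $0$. Put $\varphi_\rho=\rho^{-d}\varphi(\cdot/\rho)$ and
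$$f_\rho(x)=\int_0^1\varphi_\rho(x-Y_s)\,ds,\qquad u=(1-\Delta)^{\theta/2}f_\rho .$$
Then $u$ is a real Schwartz function with $\hat u(\xi)=\langle\xi\rangle^\theta\hat\varphi(\rho\xi)\int_0^1e^{i\xi\cdot Y_s}ds$. As $m$ is even,
$$
\int |u|^m dx=(2\pi)^{-d(m-1)}\int_{\xi_1+\dots+\xi_m=0}\ \prod_{j=1}^m\hat u(\xi_j)\,d\xi_2\cdots d\xi_m .
$$
Expand the product, order the $m$ times by symmetry, and substitute $\xi_j=v_j-v_{j+1}$ with $v_1=v_{m+1}=0$. Then $\sum_j\xi_j\cdot Y_{t_j}=Y[v,\mathbf t]$, and Sobolev embedding gives
$$
\|f_\rho\|_{C^\eta}^m\le C\int a_\rho(v)\,e^{iY[v,\mathbf t]}\,d\nu,\qquad 
a_\rho(v)=\frac{\prod_{j=1}^m\langle\xi_j\rangle^\theta\hat\varphi(\rho\xi_j)}{\prod_{j=2}^m\langle v_j\rangle^{2\theta}} . \tag{4}
$$
The function $a_\rho$ vanishes unless $\max_j|v_j|\le m/\rho$. It is bounded uniformly in $\rho$, because $\langle y-y'\rangle\le\sqrt2\langle y\rangle\langle y'\rangle$.

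Taking expectations and using (3) gives $\mathbb E\|f_\rho\|^m_{C^\eta}\le CA$. By Fatou's lemma, $\liminf_n\|f_{1/n}\|^m_{C^\eta}$ has expectation at most $CA$. By Arzelà–Ascoli, almost surely a subsequence converges locally uniformly to a function $\ell$, with $\|\ell\|_{C^\eta}^m$ at most this lower limit. Since $f_\rho$ converges to the occupation measure as a distribution, $\ell$ is its density. ∎

**Rescaling.** For $0\le k<2^n$ put
$$J_{n,k}=[k2^{-n},(k+1)2^{-n}],\qquad Y_{n,k}(s)=2^{n\alpha}\big(X_{(k+s)2^{-n}}-X_{k2^{-n}}\big).$$
By (2), Lemma 4 applies with the same $A$ to all $Y_{n,k}$ with $2^{-n}<h_0$. If $\ell_{n,k}$ denotes the resulting density, then
$$L(x,J_{n,k})=2^{-n\beta}\,\ell_{n,k}\big(2^{n\alpha}(x-X_{k2^{-n}})\big).$$
The finitely many longer dyadic intervals are handled by adding densities. Since $m$ can be arbitrarily large,
$$\sup_{n,k}\mathbb E\|\ell_{n,k}\|_{C^\eta}^q<\infty\quad\text{for every }q. \tag{5}$$
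Put
$$Z_{n,k}=\sup_x\ell_{n,k}(x)=2^{n\beta}L^*(J_{n,k}),\qquad S_{n,p}=\Big(2^{-n}\sum_kZ_{n,k}^p\Big)^{1/p}.$$

**Joint continuity.** If $q\varepsilon>1$, then $\sum_{n,k}\mathbb E(2^{-n\varepsilon}Z_{n,k})^q<\infty$ by (5). So almost surely $\max_kZ_{n,k}=O(2^{n\varepsilon})$ for every $\varepsilon>0$.

The continuous densities are nonnegative and additive, and any interval of length at most $2^{-n}$ is covered by two of the $J_{n,k}$. Hence $L(x,t)$, so far defined for dyadic $t$, extends to a jointly continuous local time with
$$L^*(J)\le K_\gamma|J|^\gamma\quad\text{for all intervals }J\text{ and all }0<\gamma<\beta, \tag{6}$$
where $K_\gamma<\infty$ almost surely.

**Parts 1 and 2.** The same covering gives
$$\omega_p(2^{-n})\le2\cdot2^{-n\beta}S_{n,p}. \tag{7}$$
By (5) and Jensen's inequality, $\sup_n\mathbb E S_{n,p}^q<\infty$ for all $q\ge p$. As $\omega_p$ is nondecreasing, this proves part 1.

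If also $q\varepsilon>1$, then $\sum_{n\ge1}\mathbb E(n^{-\varepsilon}S_{n,p})^q<\infty$, so $S_{n,p}=o(n^\varepsilon)$ almost surely. This proves part 2, since countably many $p$ and $\varepsilon$ suffice by monotonicity.

**Part 3.** By Fubini's theorem, $\int_0^{1-h}L(x,[r,r+h])\,dr\le hL(x,1)$. Together with (6), this gives, for all $x$, $p$ and $h$ simultaneously,
$$
\int_0^{1-h}L(x,[r,r+h])^p\,dr\le(K_\gamma h^\gamma)^{p-1}\,hL(x,1)\le K_\gamma^p\,h^{p\gamma+1-\gamma}.
$$
So $L(x,\cdot)$ is bounded in $B^{\gamma+(1-\gamma)/p}_{p,\infty}$, uniformly in $x$. This exponent tends to $\beta+d\alpha/p$ as $\gamma\uparrow\beta$. ∎

**Remark (the applications in [1] remain true).** Theorem 1.4 and Corollary 1.5 of [1], on irregularity of the paths, are deduced there from (U). They have a direct proof.

By (2) with $m=2$ and Fourier inversion, $h^{-\alpha}(X_{r+h}-X_r)$ has a density bounded uniformly in $r$ and small $h$. Its norm therefore has a bounded moment of order $-1/2$. Put
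$$D_n=2\int_0^{1/2}2^{n\alpha}|X_{r+2^{-n}}-X_r|\,dr .$$
Jensen's inequality gives $\mathbb E D_n^{-1/2}\le C$ for large $n$. Fatou's lemma then gives $\limsup_nD_n>0$ almost surely.

Hence almost surely there is no $p\ge1$ with $\|X_{\cdot+h}-X\|_{L^p(0,1-h)}=o(h^\alpha)$. That is, $X$ lies in none of the spaces $B^{\alpha,0}_{p,\infty}$ of [1], and so in none of their subspaces $B^\alpha_{p,q}$ with $q<\infty$. Together with (B), this recovers the results stated in [1, §4] for Gaussian processes and stochastic heat equations.

## 3. The counterexample: proof of Theorem 2

We take the Lévy–Ciesielski series and divide its $n$-th generation by a random number $R_n\ge1$. Uniform moment bounds on $R_n$ are enough for (1). They still allow rare scales at which the whole path is unusually flat, and at those scales the local time is large.

**Construction.** Let $\mathcal H_n$ be the set of $L^2$-normalised Haar functions supported on the intervals $J_{n,k}$, with the constant function $1$ added to $\mathcal H_0$. Their union is an orthonormal basis of $L^2[0,1]$, whose inner product we write $(\cdot,\cdot)$.

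Let $R=(R_n)_{n\ge0}$ be any random sequence with
$$R_n\ge1,\qquad\sup_n\|R_n\|_q<\infty\quad\text{for every }q. \tag{8}$$
Let the $\zeta_e$ be independent standard Gaussian vectors in $\mathbb R^d$, independent of $R$. Define
$$X_t=\sum_{n\ge0}\frac{2^{n(1/2-\alpha)}}{R_n}\sum_{e\in\mathcal H_n}\zeta_e\int_0^te(s)\,ds .$$
The $n$-th term has supremum at most $2\cdot2^{-n\alpha}\max_{e\in\mathcal H_n}|\zeta_e|$, whose expectation is $O(2^{-n\alpha}\sqrt{n+1})$. So the series converges uniformly almost surely, $X$ is continuous, and $X_0=0$.

For an interval $J$ put $c_n(J)=\sum_{e\in\mathcal H_n}(1_J,e)^2$. At most two terms are nonzero, so $c_n(J)\le2\min(2^nh^2,2^{-n})$ whenever $|J|\le h$. Set
$$\kappa=2\min(\alpha,1-\alpha),\qquad\tau(y)=\min(y,1/y)^\kappa .$$
Then, for $|J|\le h$ and $a\in\{\alpha,1-\alpha\}$,
$$2^{n(1-2a)}c_n(J)\le2h^{2a}\tau(2^nh),\qquad\text{and}\qquad\sup_{h>0}\sum_n\tau(2^nh)<\infty. \tag{9}$$

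**Step 1: (H) holds.** Let $|t-s|\le h$. Given $R$, the vector $X_t-X_s$ is centred Gaussian. By (9) with $a=\alpha$,
$$\mathbb E\big[|X_t-X_s|^2\bigm|R\big]\le2d\,h^{2\alpha}\sum_nR_n^{-2}\tau(2^nh)\le Ch^{2\alpha}. \tag{10}$$
This gives (H) for every $p_0$.

**Step 2: $X$ is α-LND.** With the notation of (1), put $J_j=(t_{j-1},t_j]$ and $f=\sum_{j=1}^mv_j1_{J_j}$, omitting $J_1$ if it is empty. Given $R$, the sum in the exponent of (1) is centred Gaussian with variance
$$Q=\sum_nR_n^{-2}\,2^{n(1-2\alpha)}\sum_{e\in\mathcal H_n}|(f,e)|^2 .$$
By Parseval's identity, $v_j\delta_j=(f,1_{J_j})=\sum_e(f,e)(1_{J_j},e)$. Cauchy–Schwarz and (9) with $a=1-\alpha$ give
$$
|v_j|^2\delta_j^2\le Q\sum_nR_n^2\,2^{n(2\alpha-1)}c_n(J_j)\le Q\,\delta_j^{2-2\alpha}\,W,
\qquad W:=2\sum_{j'}\sum_nR_n^2\,\tau(2^n\delta_{j'}).
$$
Thus $y:=\max_j|v_j|\delta_j^\alpha$ satisfies $y^2\le QW$.

By (8), (9) and Minkowski's inequality, $\|W\|_q\le C_{m,q}$, uniformly in the times. With $k=\sum_{j,l}k_{j,l}$ we obtain
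$$y^k\,\mathbb E\,e^{-Q/2}\le\mathbb E\big[W^{k/2}Q^{k/2}e^{-Q/2}\big]\le C_k\,\mathbb E\,W^{k/2}\le C_{m,k}.$$
The left side of (1) equals $\mathbb E\,e^{-Q/2}$, and $\prod_{j,l}(|v_{j,l}|\delta_j^\alpha)^{k_{j,l}}\le y^k$. So (1) holds, even without a restriction on $t_m-t_1$. By Theorem 1, $X$ has a jointly continuous local time.

**Step 3: flat scales force large local times.** For $n\ge1$ put $h=2^{-n}$ and
$$T_n=h^{-\beta}\omega_1(h),\qquad\sigma_n^2=\sum_{l\ge0}R_l^{-2}\,2^{-\kappa|l-n|}.$$
Let $M_r=L^*([r,r+h])$. During $[r,r+h]$, the path spends time at most $h/2$ in the ball of volume $h/(2M_r)$ centred at $X_r$. Therefore
$$\frac1h\int_0^h|X_{r+s}-X_r|\,ds\ge c\,(h/M_r)^{1/d}=c\,h^\alpha\,(h^{-\beta}M_r)^{-1/d}.$$
Average over $r\in[0,1/2]$. By Jensen's inequality, the average of the right side is at least $c\,h^\alpha(2T_n)^{-1/d}$. By (10), the left side has conditional expectation at most $Ch^\alpha\sigma_n$. Since $g\ge1$, it follows that
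$$\mathbb E\big[(g(n)/T_n)^{1/d}\bigm|R\big]\le C\,g(n)\,\sigma_n .$$
By the conditional Fatou lemma, $\limsup_nT_n/g(n)=\infty$ almost surely, provided that
$$\liminf_n g(n)\sigma_n=0\quad\text{almost surely}. \tag{11}$$
As $\omega_p\ge\omega_1$, it remains only to find $R$ satisfying (8) and (11).

**Step 4: choice of $R$.** For $g\equiv1$, let the $R_n-1$ be independent standard exponential variables. Then (8) holds. Almost surely the sequence contains arbitrarily long runs of arbitrarily large values. At the centres of these runs $\sigma_n$ is arbitrarily small, so (11) holds. This already disproves (U).

For general $g$, the hypothesis allows us to choose integers $N_i\ge2^i$ with $A_i:=i\,g(N_i)\le N_i^{1/i}$. Let $n_i$ be uniformly distributed on $\{1,\dots,N_i\}$, and put
$$R_n=1+\sum_{i\ge1}A_i\,2^{-\kappa|n-n_i|/4}.$$
Since $\mathbb E\,2^{-q\kappa|n-n_i|/4}\le C/N_i$, we have
$$\|R_n\|_q\le1+C\sum_iN_i^{1/i-1/q}<\infty,$$
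which is (8). Moreover $R_l\ge A_i2^{-\kappa|l-n_i|/4}$ for all $l$, so $\sigma_{n_i}\le C/A_i$. Hence $g(n_i)\sigma_{n_i}\le C/i$. Every $\sigma_n$ is positive, so (11) follows. ∎

**Where the argument of [1] fails.** In the proof of [1, Lemma 3.2], the process is recentred at the left endpoint of the $k$-th time interval. Its first increment is nevertheless measured from $t_0=0$, rather than from that endpoint. This produces a factor $(k-1)^{-d\alpha}$, which makes the exceptional probabilities summable over the scales. No such factor is possible: for Brownian motion, the law of the recentred and rescaled local time depends neither on $k$ nor on the scale.

## 4. When the endpoint holds: proof of Theorem 3

We keep the notation of Section 2. By (7), it suffices to show that $\sup_nS_{n,m}<\infty$ almost surely for each even $m>2d/\theta$.

### (a) The conditional case

Let $n$ be large, and let $B\in\mathcal F_{k2^{-n}}$ have positive probability. By the tower property, Lemma 4 applies to $Y_{n,k}$ under $\mathbb P(\cdot\mid B)$, with $A$ independent of $n,k,B$. Hence
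$$P_{n,k}:=\mathbb E[Z_{n,k}^m\mid\mathcal F_{k2^{-n}}]\le C .$$
For fixed $n$, the variables $Z_{n,k}^m-P_{n,k}$ are martingale differences, bounded in $L^2$ by (5). Their average over $k$ therefore has second moment $O(2^{-n})$, and so tends to $0$ almost surely. Thus $\limsup_nS_{n,m}^m\le C$. ∎

### (b) The Gaussian case

No decay of correlations is assumed, so we need a substitute for the law of large numbers. We use Gaussian concentration [8, Theorem 5.6] in the following form. If $\zeta$ is a standard Gaussian vector and $f$ is a complex-valued $\lambda$-Lipschitz function, then $\|f(\zeta)-\mathbb Ef(\zeta)\|_q\le C_q\lambda$, in every dimension.

**Lemma 5.** *Let $G_1,\dots,G_N$ be jointly Gaussian, $\Lambda\ge1$ and $s\ge0$. Suppose that $\operatorname{Var}G_k\le\Lambda^2$, and that $\operatorname{Var}(G_k-G_l)\ge s^2$ for $k\ne l$. Put $F=N^{-1}\sum_ke^{iG_k}$. Then for every integer $D\ge1$,*
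$$\big\|\big(|F|-2e^{-s^2/32}\big)_+\big\|_q\le\frac{(5\Lambda)^D}{N}+\frac{C_q\Lambda}{\sqrt D}.$$

*Proof.* If $s<1$ the left side is zero, so assume $s\ge1$. Write $G_k=\mathbb EG_k+y_k\cdot\zeta$, with $\zeta$ standard Gaussian in $\mathbb R^N$. The matrix $\Gamma=N^{-1}\sum_ky_ky_k^{\mathsf T}$ has trace at most $\Lambda^2$. Let $V$ be spanned by eigenvectors for its $\min(D,N)$ largest eigenvalues. Denote projections onto $V$ by one prime and projections onto $V^\perp$ by two.

For $z\in V^\perp$,
$$N^{-1}\sum_k|y_k\cdot z|\le(z\cdot\Gamma z)^{1/2}\le\Lambda|z|/\sqrt D .$$
So $F$ is $\Lambda/\sqrt D$-Lipschitz in $\zeta''$, and $\|F-\mathbb E[F\mid\zeta']\|_q\le C_q\Lambda/\sqrt D$.

Next, $|\mathbb E[F\mid\zeta']|\le N^{-1}\sum_ke^{-|y_k''|^2/2}$. The indices with $|y_k''|>s/4$ contribute at most $e^{-s^2/32}$. For the remaining indices, the points $y_k'$ are at mutual distance at least $s/2\ge1/2$, and they lie in the ball of radius $\Lambda$ in $V$. Comparing volumes, there are at most $(1+4\Lambda)^D\le(5\Lambda)^D$ of them. ∎

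Take $A,h_0$ from (2) with $2m$ times and exponent $8b$. Split $[0,1]$ into dyadic intervals of a fixed length $2^{-n_0}<h_0$. It suffices to treat one such interval $I$. For $n>n_0$, write $\operatorname{av}_k$ for the average over the $N=2^{n-n_0}$ indices with $J_{n,k}\subset I$. Put
$$G_k=Y_{n,k}[v,\mathbf t],\qquad F(v,\mathbf t)=\operatorname{av}_ke^{iG_k}.$$

Let $0<\rho\le1$. We have $\sup|\ell-\ell*\varphi_\rho|\le C\rho^\eta\|\ell\|_{C^\eta}$. Averaging (4) over $k$ therefore gives
$$
\operatorname{av}_kZ_{n,k}^m\le C\int_{B_\rho}|F|\,d\nu+C\rho^{m\eta}\operatorname{av}_k\|\ell_{n,k}\|^m_{C^\eta}. \tag{12}
$$
Here $B_\rho=\{\max_j|v_j|\le m/\rho\}$, and $\nu(B_\rho)\le C\rho^{-M}$ with $M=(m-1)(d+2\theta)$.

We check the hypotheses of Lemma 5 on $B_\rho$. By (H) and the equivalence of Gaussian moments, we may take $\Lambda=C/\rho$. For $k\neq l$, the difference $G_k-G_l$ is a combination of increments of $X$ at $2m$ times in $I$, with coefficient zero on the gap between the two groups. So (2) gives
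$$e^{-\operatorname{Var}(G_k-G_l)/2}\le A\,w(v,\mathbf t)^{16}.$$
Thus $s^2=\min_{k\ne l}\operatorname{Var}(G_k-G_l)$ satisfies $e^{-s^2/32}\le A^{1/16}w$.

Choose $D=\lceil\sqrt n\,\rceil$ and $\rho=n^{-1/(8M+8)}$. Then $(5\Lambda)^D/N=2^{-n+o(n)}$. Lemma 5 and Minkowski's inequality give
$$\Big\|\int_{B_\rho}\big(|F|-2A^{1/16}w\big)_+\,d\nu\Big\|_q\le C_q\,\rho^{-M-1}n^{-1/4}=C_q\,n^{-1/8}.$$
Insert this in (12), and use (3) and (5). We obtain
$$\operatorname{av}_kZ_{n,k}^m\le C+\mathcal E_n,\qquad\|\mathcal E_n\|_q\le C_q\,n^{-c}\quad\text{for every }q,$$
with $c>0$ independent of $q$. For $q>1/c$ the series $\sum_n\mathbb E|\mathcal E_n|^q$ converges, so $\mathcal E_n\to0$ almost surely. Hence $\sup_nS_{n,m}<\infty$. ∎
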